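\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}[lemma]{Construction}

\newcommand{\exlin}{\mathrm{ex}_{\mathrm{lin}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}_{3\times 3}}

\title{Dense Grid-Free Linear $3$-Graphs via an Edge-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gishboliner and Shapira that a linear $3$-graph on $n$ vertices can have $(\frac{1}{16}-o(1))n^2$ edges without containing a $3\times 3$ grid. We color the edges of their hypergraph properly, in such a way that the rows of a grid would have to receive the same colors as its columns. The only tool is Vieta's formulas. The same argument recovers Solymosi's constant $\frac{1}{12}$ without Pascal's theorem.
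\end{abstract}

\section{Introduction}

A $3$-uniform hypergraph, or \emph{$3$-graph}, is \emph{linear} if no two of its edges share two vertices. The linear Tur\'an number $\exlin(n,F)$ is the largest size of a linear $3$-graph on $n$ vertices with no copy of $F$. Much of the work on these numbers goes back to the problem of Brown, Erd\H{o}s and S\'os \cite{BES} of determining how many edges force some $k$ edges to span at most $k+3$ vertices. For $k=3$ the linear configuration in question is the triangle, whose linear Tur\'an number was shown by Ruzsa and Szemer\'edi \cite{RS} to lie between $n^{2-o(1)}$ and $o(n^2)$. For $k=6$ one also meets the \emph{grid} $\G$, whose six edges are the three rows and the three columns of a $3\times3$ array of vertices.

F\"uredi and Ruszink\'o \cite{FR} proved that $\exlin(n,\G)=\Omega(n^{1.8})$, and conjectured that the trivial upper bound $n^2/6$ is asymptotically tight. The order of magnitude was settled by Gishboliner and Shapira \cite{GS}, who obtained $(\frac1{16}-o(1))n^2$ edges. To exclude grids from their hypergraph, they classify the $3$-partitions of $\G$, write down the resulting system of equations, and find a weighted sum of these equations which factors as a Vandermonde determinant. Two geometric proofs of a quadratic bound followed. Solymosi \cite{Sol} used two parabolas, Pascal's theorem and a count of square discriminants to get the constant $\frac1{16}$, and raised it to $\frac1{12}$ by random sampling. Pohoata \cite{Poh} used the Cayley--Bacharach theorem to treat all uniformities at once, with the constant $\frac1{18}$ for $3$-graphs. Recently, Kong, Shangguan and Wang \cite{KSW} avoided both grids and triangles with $n^{2-o(1)}$ edges, again by putting the grid in a normal form and deriving a Vandermonde determinant.

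Here we give a proof which needs no normal form, no elimination of variables and no incidence theorem. The hypergraph is that of \cite{GS}; what is new is the reason why it has no grid. Each edge gets a color, intersecting edges get different colors, and the colors of three disjoint edges can be read off from their union. This leaves no room for a grid, because its rows and its columns have the same union, while every row meets every column.

\begin{theorem}[Gishboliner and Shapira \cite{GS}]\label{thm:main}
If $p$ is an odd prime and $n=2p-1$, then some linear $\G$-free $3$-graph on $n$ vertices has $(n-1)^2/16=(\frac1{16}-o(1))n^2$ edges.
\end{theorem}

\noindent
Section \ref{sec:construction} contains the entire proof. Section \ref{sec:remarks} relates it to earlier ideas and applies it to the constant $\frac1{12}$.

\section{The Construction}\label{sec:construction}

\begin{construction}\label{con}
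Let $X$ be the set of non-zero squares in $\F_p$ and $A$ the set of non-squares. The $3$-graph $H$ has three sides, which are disjoint copies of $X$, $\F_p$ and $A$. For each $x\in X$ and $a\in A$ it has the edge $(x,\,x+a,\,xa)$, and we give this edge the \emph{color} $a$.
\end{construction}

Once $a$ is known, any one of $x$, $x+a$, $xa$ determines $x$. Thus distinct edges of the same color are disjoint.

\begin{lemma}\label{lem:colors}
The set of colors of three pairwise disjoint edges of $H$ is determined by the union of these edges.
\end{lemma}

\begin{proof}
The color $a$ of an edge $(x,y,z)$ satisfies
\begin{equation}\label{eq:color}
a=y-x,\qquad a^2=y^2-x^2-2z,\qquad a=z/x.
\end{equation}
Hence the colors $a_1,a_2,a_3$ of the three edges satisfy
\[
\sum a_i=\sum y-\sum x,\qquad
\sum a_i^2=\sum y^2-\sum x^2-2\sum z,\qquad
\prod a_i=\frac{\prod z}{\prod x},
\]
where $x,y,z$ run over the vertices of the union in the first, second and third side, respectively. As $p$ is odd, the union also determines $\sum_{i<j}a_ia_j=\frac12\big((\sum a_i)^2-\sum a_i^2\big)$. It therefore determines the polynomial $(t-a_1)(t-a_2)(t-a_3)$, and with it the set of its roots.
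\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|X|=|A|=\frac{p-1}{2}$, the $3$-graph $H$ has $n=2p-1$ vertices and $(\frac{p-1}{2})^2=(n-1)^2/16$ edges.

It is linear because any two vertices of an edge determine $x$ and $a$. This is clear if one of the two is $x$. Otherwise we know $x+a$ and $xa$, hence the pair $\{x,a\}$, and $x$ is the square in this pair.

Suppose that $H$ contains a grid. By Lemma \ref{lem:colors}, its three rows have the same set of colors as its three columns. So some row has the same color as some column, and these two edges are disjoint. But every row of a grid meets every column, a contradiction.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

\begin{itemize}
\item The hypergraph $H$, including the use of squares and non-squares to make it linear, is due to Gishboliner and Shapira \cite{GS}. Recovering a few field elements from their symmetric functions is a standard device in constructions of Sidon-type sets, in the tradition of Bose and Chowla \cite{BC}. Summing an identity over the rows and over the columns so that the vertex terms cancel is also a step in \cite{KSW}, where it leads to the Vandermonde determinant.

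The color has a geometric meaning. For an edge $(x,y,z)$ of color $a$, the line $v=yu-z$ in the $(u,v)$-plane meets the parabola $v=u^2$ at $u=x$ and $u=a$. So the color is a second intersection point with a conic, of the kind that is discarded in \cite{Poh,Sol}. From this viewpoint, the identities \eqref{eq:color} are an elementary case of Abel's relations among four collinear points of a plane quartic, here a parabola together with two lines.

\item The same argument proves Solymosi's bound of $(\frac1{12}-o(1))n^2$ edges for infinitely many $n$, the best one we are aware of. We follow his plan \cite{Sol} of using one parabola and half of another; he also suggests selecting the half by quadratic residues. Our equations come from the parabolas $v=\pm u^2$, for which the edges can be counted by symmetry.

Let $p\equiv3\pmod 4$ be a prime, so that $-1$ is a non-square. Call a quadruple $(x,y,z,a)$ of non-zero elements of $\F_p$ a \emph{solution} if
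\begin{equation}\label{eq:solution}
x+y=z+a,\qquad xy=-za.
\end{equation}
Each of the unordered pairs $\{x,y\}$, $\{z,a\}$ determines the other. For fixed non-zero $x$ and $z$, the equations are linear in $y$ and $a$. They give no solution if $x=\pm z$, and otherwise exactly one, namely $y=z(z-x)/(x+z)$ and $a=x(x-z)/(x+z)$. So there are $(p-1)(p-3)$ solutions and, by symmetry, one of $x,y$ together with one of $z,a$ determines the other two entries.

As vertices take disjoint copies $U$ of $\F_p\setminus\{0\}$ and $W$ of the non-zero squares, so that $n=\frac32(p-1)$. For each pair $\{x,y\}$ of distinct elements of $U$ which extends to a solution with $z\in W$, choose one such solution and add the edge $\{x,y,z\}$ with color $a$. By the previous paragraph, this $3$-graph is linear and distinct edges of the same color are disjoint. In place of \eqref{eq:color}, the equations \eqref{eq:solution} give
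\[
a=x+y-z,\qquad \frac1a=-\frac1x-\frac1y-\frac1z,\qquad a=-\frac{xy}{z}.
\]
Thus the union of three disjoint edges with colors $a_1,a_2,a_3$ determines $\sum a_i$, $\prod a_i$ and $\sum_{i<j}a_ia_j=(\prod a_i)(\sum 1/a_i)$. It therefore determines the set of colors, and as before there is no grid.

It remains to count the edges. In every solution exactly one of $xy$ and $za$ is a square. Exchanging $(x,y)$ with $(z,a)$ shows that $za$ is a square in exactly half of the solutions. Negating all four entries shows that in exactly half of these, $z$ and $a$ are both non-squares. So in three quarters of all solutions, at least one of $z,a$ is a square. At most $2(p-1)$ solutions have $x=y$, and each pair $\{x,y\}$ comes from at most four solutions. The number of edges is therefore at least
\[
\tfrac14\left(\tfrac34(p-1)(p-3)-2(p-1)\right)=\left(\tfrac3{16}-o(1)\right)p^2=\left(\tfrac1{12}-o(1)\right)n^2 .
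\]

\item To our knowledge, the conjecture of F\"uredi and Ruszink\'o is still open. It would be interesting to find a linear $3$-graph with $cn^2$ edges, for some fixed $c>\frac1{12}$ and arbitrarily large $n$, which has a proper edge-coloring with the property in Lemma \ref{lem:colors}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BC}
R.~C.~Bose and S.~Chowla, Theorems in the additive theory of numbers, \emph{Comment. Math. Helv.} 37 (1962/63), 141--147.

\bibitem{BES}
W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{FR}
Z.~F\"uredi and M.~Ruszink\'o, Uniform hypergraphs containing no grids, \emph{Adv. Math.} 240 (2013), 302--324.

\bibitem{GS}
L.~Gishboliner and A.~Shapira, Constructing dense grid-free linear $3$-graphs, \emph{Proc. Amer. Math. Soc.} 150 (2022), 69--74.

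\bibitem{KSW}
X.~Kong, C.~Shangguan and X.~Wang, A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261, 2026.

\bibitem{Poh}
C.~Pohoata, Grid-free linear hypergraphs via Cayley--Bacharach, arXiv:2602.14716, 2026.

\bibitem{RS}
I.~Z.~Ruzsa and E.~Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978, 939--945.

\bibitem{Sol}
J.~Solymosi, On the Tur\'an number of the $G_{3\times3}$ in linear hypergraphs, arXiv:2504.16973, 2025.

\end{thebibliography}

\end{document}
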